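\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\ind{\operatorname{ind}}
\def\nul{\operatorname{nul}}
\def\im{\operatorname{im}}

\begin{document}

\title{The second closed geodesic in a free homotopy class of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Katok \cite{Katok} found irreversible Finsler metrics on $S^n$ with only $2[\frac{n+1}{2}]$ closed
geodesics, and since Anosov's address \cite{Anosov} this number has been expected to be the least
possible. Even the second closed geodesic is hard to find. It exists on every Finsler $2$-sphere
(Bangert and Long \cite{BL}) and for bumpy metrics on all closed simply connected manifolds
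\cite{DL1,R2,DLW1}. For degenerate metrics on simply connected manifolds, Long and Duan treated
dimensions $3$ and $4$, and in all dimensions the case of a geodesic whose Poincar\'e map contains no
irrational rotation \cite{LD,DL2}. In general the problem is open.

For non-contractible geodesics all known results of this kind assume that the metric is bumpy.
After the work of Duan, Long and Xiao \cite{DLX} on $\R P^3$, Taimanov \cite{T} computed the rational
equivariant Betti numbers of the non-contractible loop spaces of compact space forms. He obtained two
non-contractible closed geodesics on $\R P^2$ and in certain classes of other space forms. This was
extended to $\R P^n$ by Liu and Xiao \cite{LX}, to space forms by Liu, Long and Xiao \cite{LLX},
and recently to manifolds with $\pi_1=\Z_2$ by Duan, Liu and Wang \cite{DLW2}.

In this article we remove all restrictions on the manifold in the non-contractible problem, and we
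admit degenerate geodesics in both problems. The main results are the following.

\begin{itemize}
\item Let $M$ be {\it any} closed manifold and let $h\neq 1$ be an element of finite order in
$\pi_1(M)$. If a Finsler metric has only one closed geodesic in the class $[h]$, then the Poincar\'e map of
this geodesic has a root of unity as an eigenvalue. In particular every bumpy metric has two closed
geodesics in $[h]$ (Theorem \ref{t-class}).

\item The exceptional case occurs. There are round space forms of arbitrarily large dimension with a
non-trivial class that contains exactly one closed geodesic up to orientation, although all geodesics
in this class are non-degenerate (Theorem \ref{t-example}). So Katok's number is not a lower bound
within a class.

\item Let $M$ be a closed manifold of any dimension $n\geq2$ with finite fundamental group. If a Finsler
metric has only one oriented closed geodesic, then its Poincar\'e map has as an eigenvalue a root of unity
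{\it different from} $1$ (Theorem \ref{t-two}). Thus a second closed geodesic exists however degenerate
the first one is at the eigenvalue $1$, and whatever its irrational rotation angles are.
\end{itemize}

The last result falls short of the full problem: it says nothing about a geodesic with a non-trivial root
of unity in its spectrum. Anosov's conjecture also remains open.

The critical groups of a degenerate geodesic may be non-zero in degrees of both parities, and then the
Morse inequalities give little. We replace them by exact relations (Theorem \ref{t-morse}), obtained
from the action of $\Z_p\subset S^1$ for large primes $p$. The idea of maximizing a bounded quantity
that does not decrease under iteration is due to Shelukhin \cite{Sh} and, for Reeb flows, to
\c{C}ineli, Ginzburg and G\"urel \cite{CGG}. A version with $p=2$ and the reversal of loops is used in the
recent proofs that Riemannian spheres and projective spaces have infinitely many closed geodesics
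\cite{OAI,CDZ}. Reversal is not available here, and the quantity we use, defined in (\ref{g}), is
adapted to that. A short lemma in \S\ref{s-index} takes the place of the analysis of systems of irrational
numbers in \cite{LX,LLX,DLW2}. We do not use the multiplicity results quoted above.

\section{The path spaces}

Let $M$ be a closed connected manifold of dimension $n\geq 2$ with a Finsler metric $F$. Let
$\Lambda=\Lambda M$ be the space of $H^1$-maps $\R/\Z\to M$, and let $\Lambda_h M$ be the component of the
free homotopy class $[h]$. Put
$$
\Lambda^t=\Bigl\{\sigma\in\Lambda:\ \int_0^1F(\dot\sigma)^2\leq t^2\Bigr\}.
$$
The circle acts on these spaces by shifting the parameter, and $u$ denotes the generator of $H^2(BS^1)$.
The $p$-th iterate identifies $\Lambda^{t/p}$ with the fixed point set of $\Z_p$ in $\Lambda^t$.

Let $c$ be a prime closed geodesic with linearized Poincar\'e map $P$. We write $\ind c^m$ for the Morse
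index of the $m$-th iterate, and $\nul c^m=\dim\ker(P^m-1)$. A metric is {\it bumpy} if no such $P$ has a root of
unity as an eigenvalue. We need two classical results. For their Finsler versions see \cite{R1,BL}.

\medskip

{\bf Theorem A} \cite{Bott,Long}. {\sl There is an even function $I:\R/\Z\to\Z_{\geq0}$, constant near every
$\theta$ such that $e^{2\pi i\theta}$ is not an eigenvalue of $P$, with
$\ind c^m=\sum_{k=0}^{m-1}I(k/m)$. The mean index $\Delta=\int I$ satisfies
$$
m\Delta-(n-1)\leq\ind c^m,\qquad \ind c^m+\nul c^m\leq m\Delta+(n-1).
$$}

In particular $\ind c^m-\ind c$ is even for odd $m$, and has the parity of $I(1/2)$ for even $m$.

If the critical orbit of $c^m$ is isolated, its {\it critical group} is the cohomology of the pair
$(\Lambda^{<}\cup S^1\cdot c^m,\Lambda^{<})$, where $\Lambda^{<}$ is the set of loops of smaller energy. The
$S^1$-equivariant critical group is denoted by $C^*(c^m)$.

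\medskip

{\bf Theorem B} \cite{GM,R1,BL}. {\sl Assume that the orbits in question are isolated.

1) Over any field the ordinary critical group of $c^m$ lies in degrees from $\ind c^m$ to
$\ind c^m+\nul c^m+1$, and its dimension is bounded independently of $m$. The group $C^*(c^m)$ vanishes
below degree $\ind c^m$.

2) Over $\Q$ the group $C^*(c^m)$ is annihilated by $u$. Its Poincar\'e polynomial is $q^{\ind c^m}V_m(q)$,
where $V_m$ is a polynomial of degree at most $\nul c^m$ that depends periodically on $m$. The ordinary
critical group has dimension $2V_m(1)$. The same holds over $\F_p$, with the same $V_m$, if $p$ is sufficiently
large and does not divide $m$.

3) If $\nul c^m=\nul c$, then $V_m=V_1$ when $\ind c^m-\ind c$ is even, and $V_m=0$ otherwise.

4) If $c$ is a local minimum, then $\ind c=0$ and $V_1=1$. If $V_1$ has degree $\nul c$, then $V_1=q^{\nul c}$.}

\medskip

The assertion about $\F_p$ holds because the iterates of $c$ have only finitely many different characteristic
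manifolds, and their local integral homology is finitely generated.

\section{The indices of iterates}
\label{s-index}

Let $s(x)=\frac12-\{x\}$, so that $\sum_{k=0}^{m-1}s(x+k/m)=s(mx)$. At every irrational point $\theta$ where
$I$ jumps, subtract from $I$ the multiple of $s(x-\theta)$ that has the same jump. Since $I$ is even, these
jumps add up to zero. What remains is a step function with mean $\Delta$ and with jumps only at rational points. Hence
\begin{equation}
\label{index}
\ind c^m=m\Delta+\pi(m)+\sum_{j=1}^{k}J_j\,s(m\theta_j),
\end{equation}
where the $\theta_j$ are irrational, the $J_j$ are integers and $\pi$ is periodic. If no root of unity other than
$1$ is an eigenvalue of $P$, then
\begin{equation}
\label{kappa}
\pi(m)=-\kappa,\qquad \kappa=I(+0)-I(0)\in\Z,
\end{equation}
and $\kappa=0$ if $1$ is not an eigenvalue either.

\begin{lemma}
\label{l-walls}
Let $\Delta>0$ and let $W_m(q)$ be a periodic sequence of polynomials with non-negative integer coefficients. Put
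$\sum_{m\geq1}W_m(q)\,q^{\ind c^m}=\sum_d\mu_dq^d$. Suppose that for some $\tau\geq1$ the equality
$\mu_{d+\tau}=\mu_d$ holds on arbitrarily long intervals of positive integers. Then
$\ind c^m=m\Delta+\pi(m)$ whenever $W_m\neq0$.
\end{lemma}

{\sc Proof.} We may assume $k\geq1$. Fix $m$ with $W_m\neq0$. The averages of $\mu_d$ over long intervals tend to
$\overline{W}/\Delta$, where $\overline W$ is the mean of $W_l(1)$. By the hypothesis this limit lies in $\frac1\tau\Z$,
so $\Delta$ is rational. Choose a common period $N$ of $W_l$ and $\pi(l)$ such that $N\Delta\in\tau\Z$ and such that the
closure $\T$ of the multiples of $\vartheta=(N\theta_1,\dots,N\theta_k)$ in $(\R/\Z)^k$ is connected. Each coordinate
$x_j$ is a non-trivial character of the torus $\T$.

Extend $W_l$ and $\pi(l)$ periodically to $l\in\Z$. For $x\in\T$ put
$$
a_x(l)=l\Delta+\pi(l)+\sum_jJ_j\,s(x_j+l\theta_j).
$$
Call the hypersurfaces $\{x_j+l\theta_j=0\}$ the {\it walls with label} $l$. For $x=i\vartheta$ and large $i$ we have
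$a_x(l)=\ind c^{iN+l}-iN\Delta\in\Z$. These points are dense, so the locally affine function $a_x(l)$ is locally
constant off the walls with label $l$.

Walls with different labels $l\neq l'$ have no common component. Otherwise $bx_j=b'x_{j'}$ on $\T$ for some
non-zero integers $b,b'$, so $N(b\theta_j-b'\theta_{j'})\in\Z$. At a common point we have
$bl\theta_j-b'l'\theta_{j'}\in\Z$. Together these give $Nb(l-l')\theta_j\in\Z$, which is impossible.

Take a finite interval $D$ that contains all exponents of $W_m(q)q^{a_x(m)}$ for all $x$. Let $G_x$ be the part of
$\sum_{l\in\Z}W_l(q)q^{a_x(l)}$ with exponents in $D$. Only finitely many labels can contribute to $G_x$. Their walls cut
$\T$ into finitely many chambers, and $G_x$ is constant on each chamber. There is $i_0$ such that any $i_0$ consecutive
multiples of $\vartheta$ visit all chambers. For $x=i\vartheta$ with $i$ large, the coefficients of $G_x$ are
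$\mu_{d+iN\Delta}$, $d\in D$. On a sufficiently long interval of periodicity they are the same for $i_0$ consecutive values
of $i$. Hence $G_x$ is the same in all chambers.

Any two chambers are joined by a path that at each moment meets walls of at most one label. When the path crosses walls
with label $m$, only the term $W_m(q)q^{a_x(m)}$ of $G_x$ can change, and so it does not change. Thus $a_x(m)$ is constant
off the walls with label $m$. Its mean over $\T$ is $m\Delta+\pi(m)$. The point $x=0$ is not on these walls, and
$a_0(m)=\ind c^m$. $\Box$

\section{Rational homotopy of the path spaces}

The first assertion below goes back to Grove, Halperin and Vigu\'e-Poirrier \cite{GHV}, and its equivariant form for
$G=\Z_2$ is in \cite{DLW2}. We give a proof that needs no finiteness assumption on $X$.

\begin{theorem}
\label{t-rational}
Let a finite cyclic group $G$ with generator $\gamma$ act freely on a simply connected manifold $X$. There is a simply
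connected rational space $Z$ with $\pi_*(Z)=(\pi_*(X)\otimes\Q)^G$ and
$$
H^*_{S^1}(\Lambda_\gamma(X/G);\Q)\cong H^*_{S^1}(\Lambda Z;\Q).
$$
Suppose that this algebra lies in even degrees and has bounded Betti numbers. Then either $Z$ is contractible and the
algebra is $\Q[u]$, or $Z$ is a rational sphere of odd dimension $\tau+1$ and the algebra is $\Q[u,z]/(uz)$ with $\deg z=\tau$.
\end{theorem}

{\sc Proof.} Let $X\to X_\Q$ be a functorial rationalization, and let $Z=\operatorname{Map}_G(EG,X_\Q)$. The higher cohomology
of $G$ with rational coefficients vanishes, so $Z$ has the stated homotopy groups. The $G$-maps
$X\times EG\to X_\Q\times EG\leftarrow Z\times EG$ induce $S^1$-maps
\begin{equation}
\label{zigzag}
\Lambda_\gamma(X\times_GEG)\longrightarrow\Lambda_\gamma(X_\Q\times_GEG)\longleftarrow\Lambda Z\times\Lambda_\gamma BG .
\end{equation}
For a simply connected free $G$-space $Y$, the space $\Lambda_\gamma(Y/G)$ is the quotient by $G$ of the space of paths
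$\sigma$ in $Y$ with $\sigma(1)=\gamma\sigma(0)$. This path space fibres over $Y$ with fibre $\Omega Y$. On these path spaces
the first map in (\ref{zigzag}) is a rational homology equivalence, by the Serre spectral sequence. The second is a weak
equivalence. Indeed, the connecting map in the homotopy sequence of the fibration is $\gamma-1$ (see Theorem A in \cite{T}),
and on a rational vector space its kernel and cokernel are both the space of invariants. Hence both maps in (\ref{zigzag}) are
rational homology equivalences. Since $\Lambda_\gamma BG\simeq BG$ is rationally acyclic, the first assertion follows.

Under the additional hypothesis $\Lambda Z$ has finite Betti numbers, and so has its retract $Z$. Take the minimal model of
$Z$. The model of $\Lambda Z$ has an additional generator $\bar v$ of degree $\deg v-1$ for every generator $v$ \cite{VPS}. If
$dv=0$, then $\bar v$ is a cocycle in the equivariant model \cite{VPB}. The non-zero monomials in such classes remain linearly
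independent on $\Omega Z$. So every closed generator has odd degree.

The first generator $v_1$ is closed, hence odd. A second generator $v_2$ would be closed too, because $v_1^2=0$, and the classes
$\bar v_1^a\bar v_2^b$ would make the Betti numbers unbounded. So there is at most one generator. If there is one, the
equivariant model is generated by $u,v_1,\bar v_1$, with $dv_1=u\bar v_1$. $\Box$

\medskip

{\sc Remark.} For $X=S^n$ the space $Z$ is the rational sphere of dimension $n$ if $n$ is odd, and of dimension $2n-1$ if $n$
is even and $G=\Z_2$. The Poincar\'e series is then the one found in \cite{T}. The product differs from the one stated in Theorem 3 of
that paper: the class $u$ is not nilpotent.

\section{Non-contractible closed geodesics}

We say that a class contains {\it only one} closed geodesic $c$ if $c$ is prime and every closed geodesic in the class is an
iterate of $c$ or, for a reversible metric, of $c$ or $c^{-1}$.

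\begin{theorem}
\label{t-class}
Let $M$ be a closed Finsler manifold and let $h\neq1$ be an element of finite order in $\pi_1(M)$. Suppose that the class $[h]$
contains only one closed geodesic $c$. Then the Poincar\'e map of $c$ has an eigenvalue that is a root of unity. If the order of
$h$ is not a power of $2$, or if $M$ is a spherical space form, this eigenvalue can be chosen different from $1$.

In particular, every bumpy Finsler metric on $M$, reversible or not, has at least two geometrically distinct closed geodesics in
the class $[h]$.
\end{theorem}

{\sc Proof.} Assume that no root of unity other than $1$ is an eigenvalue of $P$. We must show that $1$ is an eigenvalue, that the
order of $h$ is a power of $2$, and that $M$ is not a spherical space form.

1) Let $\gamma\in\pi_1(M)$ represent $c$. A power of $\gamma$ is conjugate to $h$, so $\gamma$ has finite order $N\geq2$, divisible by
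the order of $h$. Every closed geodesic in $[\gamma]$ has an iterate in $[h]$, or, for a reversible metric, its reverse has. So the
class $[\gamma]$ also contains only the geodesic $c$, and $c$ is a shortest loop in it.

By Theorem B, $\ind c=0$ and $V_1=1$. Moreover $\nul c^m=\nul c$ for all $m$. So for the iterates in $[\gamma]$, the rational group
$C^*(c^m)$ is one-dimensional and lies in degree $\ind c^m$ if this index is even, and it is zero otherwise.

If $\ind c^m$ is even, let $\nu(m)$ be the number of the curves $c^m$ and (for a reversible metric) $c^{-m}$ that lie in $[\gamma]$.
Otherwise put $\nu(m)=0$. The function $\nu$ has period $2N$, and $\nu(m)=0$ unless $m$ is prime to $N$.

2) Let $X$ be the universal covering of $M$ and let $G$ be generated by $\gamma$. Consider the equivariant covering
$\Lambda_\gamma(X/G)\to\Lambda_\gamma M$. It has $K\geq1$ sheets, where possibly $K=\infty$.

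Every lift of $c^{\pm m}$ is again an $m$-th iterate. Indeed, lift it further to $X$, and let $g$ be the deck transformation that shifts
it by one period of $c$. Then $g^m=\gamma$, and $g$ has order $N$ because it is conjugate to $\gamma^{\pm1}$. Hence $g\in G$.

Thus every critical orbit has $K$ lifts with the same critical group. All these groups lie in even degrees, so the equivariant
Poincar\'e series of $\Lambda_\gamma(X/G)$ is $K\sum_m\nu(m)q^{\ind c^m}$. This space is connected. Therefore $K=1$, $\nu(1)=1$, and
$\ind c^{2N+1}>0$. The last inequality gives $\Delta>0$, because $I(0)=0$ and $I$ is locally constant at all other rational points.

The Betti numbers are therefore bounded, and by Theorem \ref{t-rational}
\begin{equation}
\label{perfect}
\sum_{m\geq1}\nu(m)\,q^{\ind c^m}=\frac1{1-q^2}\quad\text{or}\quad\frac1{1-q^2}+\frac{q^\tau}{1-q^\tau}.
\end{equation}

3) By Lemma \ref{l-walls} and (\ref{kappa}), $\ind c^m=m\Delta-\kappa$ whenever $\nu(m)\neq0$. Taking $m=1$ gives $\kappa=\Delta>0$. So
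$1$ is an eigenvalue of $P$, the number $\Delta$ is an integer, and the left-hand side of (\ref{perfect}) is
$\sum\nu(m)q^{(m-1)\Delta}$.

For $m=2N\tau+1$ this series has the coefficient $\nu(m)=1$ at a positive multiple of $\tau$. This excludes the second alternative in
(\ref{perfect}). Hence $Z$ is contractible, and by the Remark $M$ is not a spherical space form.

In the first alternative every even number has the form $(m-1)\Delta$ with $m$ prime to $N$. Since $N\geq2$, this forces $\Delta=1$.
Then all odd numbers are prime to $N$, so $N$ is a power of $2$. $\Box$

\medskip

The next theorem shows that the roots of unity cannot be dropped from Theorem \ref{t-class}. It is not even enough to assume that all
closed geodesics in the class are non-degenerate.

\begin{theorem}
\label{t-example}
For every odd prime $\ell$ there is a space form $S^{2\ell-1}/\Gamma$ with a non-trivial class in which the round metric has only one
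closed geodesic. All closed geodesics in this class are non-degenerate.
\end{theorem}

{\sc Proof.} Take a prime $p\equiv1\bmod\ell$ and a residue $a$ of multiplicative order $\ell$ modulo $p$. Put $\zeta=e^{2\pi i/p}$ and
define unitary maps of $\C^\ell$ by
$$
h=\operatorname{diag}(\zeta,\zeta^a,\dots,\zeta^{a^{\ell-1}}),\qquad
g(z_1,\dots,z_\ell)=(z_2,\dots,z_\ell,e^{2\pi i/\ell}z_1).
$$
Then $ghg^{-1}=h^a$ and $g^\ell=e^{2\pi i/\ell}$. The group $\Gamma$ generated by $g$ and $h$ is one of the classical groups acting freely on
the sphere \cite{Wolf}. Indeed, if $\ell\nmid j$, then $(h^kg^j)^\ell=g^{j\ell}$ is a non-trivial scalar. If $\ell\mid j$, then $h^kg^j$ is
diagonal, and it has the eigenvalue $1$ only when it is the identity.

A closed geodesic in $[h]$ lifts to an $h$-invariant great circle. Since $\ell$ is odd, the $2\ell$ numbers $\zeta^{\pm a^j}$ are distinct. So
the only $h$-invariant real planes are the $\ell$ coordinate lines. They are permuted transitively by $g$, hence their unit circles project
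to a single closed geodesic.

A geodesic in $[h]$ has length $L$ with $e^{iL}=\zeta^{\pm a^j}$ for some $j$. Its Poincar\'e map has the eigenvalues
$\zeta^{\pm a^j\pm a^k}$ with $k\neq j$, and none of them is $1$. $\Box$

\medskip

Counted with orientation, this class contains two closed geodesics, while Katok's number in this dimension is $2\ell$.

\section{Homotopy quotients of the path spaces modulo a prime}

In this section $M$ is simply connected, and all closed geodesics are iterates of one prime geodesic $c$ of length $1$. No assumption is
made on $P$. Define the Morse type numbers $\mu_d$ by
$$
\sum_d\mu_dq^d=\sum_{m\geq1}V_m(q)\,q^{\ind c^m}.
$$

The rational cohomology of $\Lambda$ is non-zero in infinitely many degrees \cite{VPS}. So $\Delta>0$, and the Betti numbers of $\Lambda$ are
bounded. By \cite{VPS},
$$
H^*(M;\Q)=\Q[x]/(x^{r+1}),\qquad \deg x=e\geq2,\qquad n=re,
$$
with $r=1$ if $e$ is odd. We introduce {\it weights} $\omega$ and their degrees $\delta(\omega)$.

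\begin{itemize}
\item If $e$ is odd, $\omega$ is any positive integer and $\delta(\omega)=(e-1)\omega$. Put $\lambda=e-1$.
\item If $e$ is even, $\omega=i+j(r+1)$ with $1\leq i\leq r$, $j\geq0$, and $\delta(\omega)=ie-1+j((r+1)e-2)$. Put $\lambda=e-\frac2{r+1}$.
\end{itemize}
In both cases $|\delta(\omega)-\lambda\omega|<1$. Let $w_d\in\{0,1\}$ be the number of weights of degree $d$. The sequence $w_1,w_2,\dots$ is periodic.

From now on $p$ is a large prime, and the coefficients are in $\F_p$ unless stated otherwise. For an $S^1$-space $Y$ we have the Gysin sequence
$$
\dots\to H^{d-2}_{S^1}(Y)\stackrel{u}{\to}H^d_{S^1}(Y)\stackr{\iota}{\to}H^d(Y)\stackrel{\partial}{\to}H^{d-1}_{S^1}(Y)\to\dots
$$
The operator $B=\iota\partial$ is the derivation of $H^*(Y)$ of degree $-1$ defined by the action. Put $\cH=H^*_{S^1}(\Lambda)$.

\begin{lemma}
\label{l-structure}
The Betti numbers of $\Lambda$ over $\F_p$ and over $\Q$ coincide, so the Bockstein $\beta$ vanishes on $H^*(\Lambda)$. As an $\F_p[u]$-module,
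$\cH=\cF\oplus\cT$, where $u\cT=0$ and $\cF$ is free. The generators of $\cF$ are $1$ and classes whose degrees lie within distance $2$ of the
positive multiples of $p\lambda$. In all other degrees $\dim\cT^d=w_d$. Over $\Q$ the same holds with $\cF=\Q[u]$.
\end{lemma}

{\sc Proof.} For large $p$ we have $p\nmid r+1$ and $A:=H^*(M)=\F_p[x]/(x^{r+1})$. The standard $2$-periodic bimodule resolution of $A$ has one
generator in each homological degree. Its internal degree is $j(r+1)e$ in homological degree $2j$, and $j(r+1)e+e$ in homological degree $2j+1$.
For $k\geq3$, a cochain of homological degree $k$ and internal degree $2-k$ would take values in a degree greater than $re$. So
$HH^{k,2-k}(A,A)=0$ for $k\geq3$, and the cochain algebra of $M$ is formal \cite{Kad}.

By Jones' theorem \cite{Jones}, $H^*(\Lambda)$ and $\cH$ are the Hochschild homology and the negative cyclic homology of $A$. Both split by the
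weight, that is, by the total power of $x$. The same resolution shows that the Hochschild homology consists of $1$ and, for each weight $\omega$
listed above, of two classes of degrees $\delta(\omega)$ and $\delta(\omega)+1$. The answer over $\Q$ is the same.

So the summand of $\cH$ of weight $\omega$ is either one class of degree $\delta(\omega)$ annihilated by $u$, or a free module on two generators.
The Euler derivation acts on this summand as multiplication by $\omega$, and its composition with $u$ is zero \cite[\S4.1]{Loday}. Hence the second
case requires $p\mid\omega$. $\Box$

\medskip

It follows that on $H^*(\Lambda)$ we have $\ker B=\iota(\cH)$ and $\im B=\iota(\cT)$.

\begin{lemma}
\label{l-fixed}
Let $Y'$ be an $S^1$-space $Y$ with the action composed with the $p$-fold covering of $S^1$. There is a natural $\F_p[u]$-linear isomorphism
$H^*_{S^1}(Y')\cong\F_p[u]\otimes H^*(Y)$. If $\beta=0$ on $H^*(Y)$, it takes $\beta$ to a non-zero multiple of $uB$.
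\end{lemma}

{\sc Proof.} Let $\theta$ generate $H^1(B\Z_p)$. For any $S^1$-space, the homotopy quotient by $\Z_p$ is a circle bundle over the homotopy quotient by
$S^1$, with Euler class $pu=0$. By the Leray--Hirsch theorem,
\begin{equation}
\label{LH}
H^*_{\Z_p}=H^*_{S^1}\oplus\theta H^*_{S^1}.
\end{equation}
For $Y'$ the first quotient is $Y\times B\Z_p$, and reduction modulo $\theta$ gives the isomorphism.

The circle $S^1/\Z_p$ acts diagonally on $Y\times B\Z_p$. Its operator $B$ annihilates the classes that come from the base, in particular $u$, and we
may normalize $\theta$ by $B\theta=1$. So a class of $H^*_{S^1}(Y')$ has the form $y-\theta By$ with $y\in\F_p[u]\otimes H^*(Y)$. Its Bockstein is
$-(\beta\theta)By$, and $\beta\theta$ is a non-zero multiple of $u$. $\Box$

\medskip

Call $t>0$ {\it regular} if it is not an integer. For such $t$ put $\cH_t=H^*_{S^1}(\Lambda^t)$, and let $\rho_t$ denote the restriction from $\Lambda$ to
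$\Lambda^t$ in both cohomology theories. Set $C=n+3$. By Theorems A and B,
\begin{equation}
\label{window}
\rho_t\text{ is bijective in degrees }\leq\Delta t-C,\qquad H^d(\Lambda^t)=0\text{ for }d>\Delta t+n.
\end{equation}
By the Gysin sequence, the generators and the $u$-torsion of $\cH_t$ lie in degrees $\leq\Delta t+n$. Define
\begin{equation}
\label{g}
g(t)=\dim H^*(\Lambda^t)-\dim\rho_t(\ker B)-\dim\rho_t(\im B).
\end{equation}
This function is constant between consecutive integers. Let $N_t\subset H^*(\Lambda)$ be the kernel of $\rho_t$. It is $B$-invariant.

\begin{lemma}
\label{l-bounded}
The function $g$ is bounded. For every finite-dimensional $B$-invariant subspace $L\subset H^*(\Lambda)$,
$$
g(t)\leq\dim H^*(\Lambda^t)-\dim\rho_t(L)+\dim(L\cap N_t).
$$
\end{lemma}

{\sc Proof.} The exact sequence
$$
0\to\rho_t(\ker B)\to H^*(\Lambda)/N_t\to\im B/B(N_t)\to0
$$
gives
$$
g(t)=\dim\operatorname{coker}\rho_t+\dim\frac{\im B\cap N_t}{B(N_t)} .
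$$
By (\ref{window}) both spaces on the right lie in degrees within distance $C$ of $\Delta t$. The Betti numbers of $\Lambda$ and of the spaces $\Lambda^t$
are uniformly bounded, so $g$ is bounded.

Let $\epsilon$ be the codimension of $L+N_t$ in $H^*(\Lambda)$. The operator $B$ maps $W=B^{-1}(N_t)$ onto $\im B\cap N_t$. The subspace
$W\cap(L+N_t)=(W\cap L)+N_t$ has codimension at most $\epsilon$ in $W$, and $B$ maps it into $(L\cap N_t)+B(N_t)$. So the second summand is at most
$\epsilon+\dim(L\cap N_t)$. Finally, $\dim\operatorname{coker}\rho_t+\epsilon=\dim H^*(\Lambda^t)-\dim\rho_t(L)$. $\Box$

\medskip

Call a regular value $T$ {\it good} if $\cF$ has no generators in degrees within distance $2C$ of $\Delta T$. For such $T$ let $\cF_0\subset\cF$ be the
submodule spanned by the generators of degree less than $\Delta T-2C$, and put
$$
Q_T=\cH_T/\rho_T(\cH),\qquad R_T=\cF_0\cap\ker\rho_T,\qquad d_0=\lceil\Delta T\rceil+C.
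$$
For a graded space $A$ write $\langle A\rangle=\dim A^{d_0}+\dim A^{d_0+1}$.

\begin{lemma}
\label{l-monotone}
If $T$ is good, then
$$
g(T)\geq\langle Q_T\rangle+\langle R_T\rangle\geq g(T/p).
$$
If $g(T)=g(T/p)$, then $u$ is injective on $Q_T$ in all degrees less than $d_0$.
\end{lemma}

{\sc Proof.} Let $U$ be the kernel of $u$ on $\cH_T$. By the Gysin sequence, $\dim H^*(\Lambda^T)=\dim\cH_T/u\cH_T+\dim U$. The space $\rho_T(\ker B)$ is
the image of $\cH$ in $\cH_T/u\cH_T$, and $\rho_T(\im B)$ is contained in the image of $U$ there. Hence
\begin{equation}
\label{first}
g(T)\geq\dim Q_T/uQ_T+\dim(U\cap u\cH_T).
\end{equation}

The generators of $Q_T$ have degrees less than $d_0$. So $\dim Q_T/uQ_T\geq\langle Q_T\rangle$, with equality exactly when $u$ is injective on $Q_T$ in
degrees less than $d_0$.

The module $R_T$ is free, of rank at least $\langle R_T\rangle$. By (\ref{window}) it is contained in $u^2\cF_0$. So $\rho_T$ embeds $u^{-1}R_T/R_T$ into
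$U\cap u\cH_T$, and the last term of (\ref{first}) is at least $\langle R_T\rangle$. This proves the first inequality. The assertion about equality will
follow from the second one.

Put $t=T/p$. Restrict to the fixed points of $\Z_p$ and apply Lemma \ref{l-fixed}. We obtain compatible maps
$$
\cH\to\F_p[u]\otimes H^*(\Lambda),\qquad \cH_T\to\F_p[u]\otimes H^*(\Lambda^t).
$$
The space $\Lambda^T$ is $\Z_p$-equivariantly homotopy equivalent to a finite-dimensional space of broken geodesics. By Borel's localization theorem
\cite{AP} and (\ref{LH}), the second map is bijective in all large degrees. In degrees $\geq d_0$ multiplication by $u$ is bijective on both sides, so the
map is bijective in all these degrees.

Now set $u=1$. This gives a map $\varphi:\cH\to H^*(\Lambda)$ with $\varphi(uy)=\varphi(y)$ and $\varphi(\cT)=0$. It also gives an isomorphism
$\cH_T^{d_0}\oplus\cH_T^{d_0+1}\cong H^*(\Lambda^t)$, under which $\rho_T$ corresponds to $\rho_t\varphi$.

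Let $L=\varphi(\cF_0)=\varphi(\cF_0^{d_0}\oplus\cF_0^{d_0+1})$. Since $T$ is good, $\cH=\cF_0\oplus\cT$ in degrees $\leq\Delta T+2C$. Hence
$$
\langle Q_T\rangle=\dim H^*(\Lambda^t)-\dim\rho_t(L),\qquad \langle R_T\rangle\geq\dim(L\cap N_t).
$$
For a generator $y$ of $\cF_0$ we have $\beta y\in\cF_0\oplus\cT$. By Lemmas \ref{l-structure} and \ref{l-fixed}, $\varphi(\beta y)$ is a non-zero multiple of
$B\varphi(y)$. So $L$ is $B$-invariant, and Lemma \ref{l-bounded} gives the second inequality. $\Box$

\begin{theorem}
\label{t-morse}
Let all closed geodesics of a closed simply connected Finsler manifold be iterates of one prime geodesic $c$. For every $\ell$ and every sufficiently large
prime $p$ there is an interval of $\ell$ positive integers on which $\mu_d-w_d$ depends only on the parity of $d$, and on which
$$
(\mu_d-w_d)+(\mu_{d+1}-w_{d+1})=\max_t g(t).
$$
Moreover, $\ind c^m=m\Delta+\pi(m)$ whenever $V_m\neq0$.
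\end{theorem}

{\sc Proof.} Let $g$ attain its maximum on $(k,k+1)$. The interval $(\Delta pk,\Delta p(k+1))$ contains at most $\Delta/\lambda+1$ multiples of $p\lambda$. So
there are half-integers $pk<T_1<T_2<p(k+1)$ such that all regular values in $[T_1,T_2]$ are good, and $T_2-T_1\to\infty$ as $p\to\infty$. For these values
$g(T/p)=\max g$, so equality holds in Lemma \ref{l-monotone}.

Let $m\in(T_1,T_2)$ be an integer. It is not divisible by $p$. Use the subscripts $\pm$ for the values $m\pm\frac12$, and put $E_T=\rho_T(\cH)$. Consider the
exact sequence
$$
\dots\to C^d(c^m)\to\cH^d_+\to\cH^d_-\to C^{d+1}(c^m)\to\dots
$$
The kernel of $\cH_+\to\cH_-$ is annihilated by $u$ and lies in degrees less than $m\Delta+n$. By Lemma \ref{l-monotone} it maps to zero in $Q_+$, so it is
contained in $E_+$. Since $E_+\to E_-$ is onto, the map $Q_+\to Q_-$ is injective, and
$$
\dim C^d(c^m)=\dim E^d_+-\dim E^d_-+\dim Q_-^{d-1}-\dim Q_+^{d-1}.
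$$

Let $\Delta T_1+2C\leq d\leq\Delta T_2-2C$. Only the iterates with $T_1<m<T_2$ contribute to $\mu_d$. By (\ref{window}), $E^d_{T_2}\cong\cH^d$ and
$Q^{d-1}_{T_2}=0$. In degree $d$ we have $\cH^d=\cF_0^d\oplus\cT^d$ with $\dim\cT^d=w_d$. Also $\rho_{T_1}(\cT^d)=0$, because $\cH_{T_1}$ has no $u$-torsion in
this degree. Summing over $m$ we obtain
$$
\mu_d-w_d=\dim R^d_{T_1}+\dim Q^{d-1}_{T_1}.
$$
In this range of degrees $u$ is bijective on $\cF_0$ and on $\cH_{T_1}$. So the right-hand side depends only on the parity of $d$, and the sum of its two
values is $\langle R_{T_1}\rangle+\langle Q_{T_1}\rangle=\max g$.

The numbers $\mu_d$ do not depend on $p$, and $w_d$ is periodic. So Lemma \ref{l-walls} applies with $W_m=V_m$ and gives the last assertion. $\Box$

\section{Closed geodesics on manifolds with finite fundamental group}

\begin{theorem}
\label{t-two}
Let $M$ be a closed Finsler manifold of dimension $n\geq2$ with finite fundamental group. If all closed geodesics are positive iterates of one prime geodesic
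$c$, then the Poincar\'e map of $c$ has an eigenvalue that is a root of unity different from $1$.
\end{theorem}

{\sc Proof.} Assume that there is no such eigenvalue.

1) Every non-trivial class contains a closed geodesic. So $\pi_1(M)$ is the union of the conjugates of the cyclic subgroup generated by $c$. A finite group is
not the union of the conjugates of a proper subgroup, hence $c$ generates $\pi_1(M)$. The universal covering then has a single prime closed geodesic, and its
Poincar\'e map is a power of $P$. We may therefore assume that $M$ is simply connected and that $c$ has length $1$.

2) By Theorem B, $V_m=V_1$ either for all $m$, or for all odd $m$ with $V_m=0$ for even $m$. Put $v=V_1(1)$. It is positive, since $\Lambda$ has rational
cohomology in infinitely many degrees. By Theorem \ref{t-morse} and (\ref{kappa}), the indices of the iterates with $V_m\neq0$ form an arithmetic progression.
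Its difference $\sigma$ equals $\Delta$ or $2\Delta$, and it is a positive even integer.

We claim that $\sigma=2$. For this step use rational coefficients. By Lemma \ref{l-structure}, the image of $H^*_{S^1}(\Lambda)$ in
$H^*_{S^1}(M)=H^*(M)[u]$ is $\Q[u]$. So the coboundary $\alpha\in H^{e+1}_{S^1}(\Lambda,M)$ of $x$ satisfies $u^j\alpha\neq0$ for all $j$.

Below a regular value $t$ there are $j\leq\Delta t/\sigma+1$ levels with a non-zero critical group, and $u$ annihilates each of these groups. Hence $u^j\alpha$
vanishes on $(\Lambda^t,M)$. Restriction to this pair is injective in degrees $\leq\Delta t-C$, so $e+1+2j>\Delta t-C$. Letting $t\to\infty$ gives $\sigma=2$.
In particular $\Delta\leq2$.

3) It follows that $\mu_{d+2}=\mu_d$ and $\mu_d+\mu_{d+1}=v$ for all large $d$. By Theorem \ref{t-morse} the sequence $w_d$ has period $2$. The gaps between
consecutive values of $\delta$ are $e-1$ if $e$ is odd, and they include $2e-2$ if $e$ is even. So either $n=e=3$ or $e=2$. In both cases $w_d+w_{d+1}=1$. Hence,
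for a large prime $p$,
\begin{equation}
\label{upper}
\max_t g(t)=v-1.
\end{equation}

4) We now estimate $g(t)$ at $t=3/2$, just above the level of $c$. Since $M$ is a retract of $\Lambda^t$, we have
$\dim H^*(\Lambda^t)=\dim H^*(M)+2v\geq2v+2$. Put $\xi=\dim\rho_t(\im B)$. For large $p$, the generators of $\cF$ other than $1$ have degrees greater than
$\Delta t+n$, so $\dim\rho_t(\ker B)\leq1+\xi$. Thus $g(3/2)\geq2v+1-2\xi$. Together with (\ref{upper}) this gives $2\xi\geq v+2$, and so $\xi\geq2$.

The classes of $\cT$ vanish on $M$, because $H^*_{S^1}(M)$ has no $u$-torsion. So $\rho_t(\cT)$ lies in the image of $C^*(c)$, and $v\geq\xi\geq2$. By part 4) of
Theorem B, the group $C^*(c)$ then vanishes in degree $\ind c+\nul c$. By Theorem A it lies in degrees at most $\Delta+n-2\leq n$. Hence $\rho_t(\im B)$ lies in
degrees at most $n$.

If $n=e=3$, the only class of $\im B$ in these degrees has degree $2$, so $\xi\leq1$.

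Let $e=2$, and denote the pull-back of $x$ to $\Lambda$ by the same letter. In degrees at most $n$ the space $\im B$ is spanned by the classes
$B(x^i)=i\,x^{i-1}Bx$ with $1\leq i\leq r$. The class $Bx$ vanishes on $M$, so its restriction to $\Lambda^t$ comes from the critical group $H^*(\Lambda^t,M)$ of
$c$. The class $x$ has degree $2$ and hence vanishes on a tubular neighbourhood of the critical circle. By excision it annihilates this critical group. So
$\rho_t(B(x^i))=0$ for $i\geq2$, and again $\xi\leq1$.

In both cases we have a contradiction. $\Box$

\medskip

{\sc Remark.} If $P$ has non-trivial roots of unity, Theorem \ref{t-morse} still holds. In particular the irrational rotation angles of a solitary geodesic
cancel in the index of every iterate with a non-zero rational critical group. What fails is step 2) above, since the critical groups now vary with $m$.

For non-contractible geodesics of irreversible metrics, Betti numbers alone cannot exclude this case. For odd $n$, the numbers $m-1-2[\frac{m}{n+1}]$ with $m$ odd
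have the form required by Theorem A, with the eigenvalues $e^{\pm2\pi i/(n+1)}$. They reproduce exactly the equivariant Poincar\'e series of the non-contractible
loops in $\R P^n$. We do not know whether some Finsler metric realizes them.

\end{document}
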